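# Reshetnyak's gluing theorem for non-smooth Lorentzian spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Reshetnyak gluing theorem for Lorentzian pre-length spaces with timelike curvature bounded above by any $K\in\mathbb R$. The spaces need not be manifolds, and convexity of the gluing locus is defined through the time separation alone. We also give a necessary and sufficient condition for a gluing to preserve the bound. As an application, finite trees of smooth spacetimes can be glued along convex sets that overlap arbitrarily. An example shows that convexity with respect to timelike geodesics is not enough.

## 1. Introduction

### 1.1 Previous results

Reshetnyak's theorem says that gluing CAT($k$) spaces along complete convex subsets gives a CAT($k$) space. Beran and Rott [BR, Theorem 5.2.1] proved the following Lorentzian version.

> Let $M_1,M_2$ be smooth strongly causal spacetimes with curvature at most $K$ in the sense of Alexander and Bishop [AB]. Let $A_i\subset M_i$ be closed, locally convex and non-timelike locally isolating. Let $f:A_1\to A_2$ be a locally bi-Lipschitz homeomorphism that preserves $\tau$, $\le$ and, locally, the signed distance. Then the amalgam has timelike curvature bounded above by $K$.

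The strongest version I know is due to Beran, Kunzinger, Ohanyan and Rott [BKOR, §4]. It weakens the curvature hypothesis to sectional curvature $\ge K$ on timelike planes, which is the smooth form of the synthetic upper bound. Rott [R] studied causality and length-space properties of amalgams.

Both theorems require two smooth pieces. The amalgam is generally not smooth, so they cannot be iterated. The obstacle to a synthetic theorem is explained in [BR, §5]: two sides of a timelike triangle may cross the gluing locus at spacelike separated points, and a pre-length space has no spacelike distance.

This paper proves three new results.

- **Theorem A** characterises the gluings that preserve the curvature bound.
- **Theorem B** is a gluing theorem for non-smooth spaces, in global and local form.
- **Theorem C** treats iterated gluings of smooth spacetimes. For two pieces it gives the curvature conclusions of [BR] and [BKOR], without any bi-Lipschitz or signed-distance hypothesis.

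We keep the non-isolation hypothesis of [BR]. Thus achronal gluing loci, as in the examples of [BGG], are not treated.

### 1.2 Definitions

We use Lorentzian pre-length spaces $(Y,d,\ll,\le,\tau)$ as in [KS], and write $|xy|=\max\{\tau(x,y),\tau(y,x)\}$. Let $\operatorname{sn}$ solve $\operatorname{sn}''=K\operatorname{sn}$ with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$. Put
$$\operatorname{cs}=\operatorname{sn}',\qquad \operatorname{ct}=\operatorname{cs}/\operatorname{sn},\qquad \operatorname{md}r=\int_0^r\operatorname{sn},$$
so that $\operatorname{cs}=1+K\operatorname{md}$. Let $D_K=\pi/\sqrt{-K}$ if $K<0$, and $D_K=\infty$ otherwise. The $n$-dimensional model space is $\mathbb L^n(K)$. Differential inequalities are distributional.

A space is *regular* if $x\le m\le z$ and $\tau(x,m)+\tau(m,z)=\tau(x,z)>0$ imply that $m=x$ or $x\ll m$, and that $m=z$ or $m\ll z$. It is *tame* if:

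- it is regular and $\le$ is closed;
- $\tau$ is continuous and $\tau<D_K$;
- any $x\ll z$ are joined by a *geodesic*, that is, a $\tau$-realising causal curve.

By regularity, these geodesics can be parametrised by $\tau$-length, and we do so.

A *triangle* $(x,y,z)$ consists of points $x\ll y\ll z$ and three geodesics joining them. Its *end vertices* are $x$ and $z$. Bars denote comparison points in $\mathbb L^2(K)$, and $\tilde\angle$ denotes unsigned comparison angles.

A **$K$-domain** is a tame space in which $\tau(a,b)\ge\tau(\bar a,\bar b)$ for all points $a,b$ on every triangle. A **$K$-space** is a space in which every point has arbitrarily small open causally convex neighbourhoods that are $K$-domains.

A $K$-space has timelike curvature bounded above by $K$ in the sense of [KS, BR]. Conversely, every regular, strongly causal, locally causally closed space with this bound is a $K$-space, as one sees by shrinking comparison neighbourhoods.

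Let $\alpha,\beta$ be geodesics in a tame space that start at one point and have the same time orientation. Their *angle* is the least $\theta\in[0,\infty]$ such that
$$\liminf_{\varepsilon\downarrow0}\varepsilon^{-2}|\alpha(\varepsilon s)\beta(\varepsilon t)|^2\ge s^2+t^2-2st\cosh\theta\qquad\text{for all }s,t>0.\tag{1}$$
This is a form of the upper angle of [BS, BMS]. In a smooth spacetime it is the usual hyperbolic angle. Geodesics in a $K$-domain are unique (Lemma 1), so there we may write $[w,p]$ and $\angle_w(p,q)$.

The next definition replaces spacelike and null geodesics. The idea of defining curves by a differential inequality for all distance functions comes from the quasigeodesics of Perelman and Petrunin [PP].

**Definition.** Let $e\ge0$ and $Ke<\pi^2$. A continuous curve $\sigma:[0,1]\to Y$ in a $K$-domain is a **chord of energy $e$** if the following holds. Whenever $w\in Y$, $s<t$, and $\sigma(s),\sigma(t)$ both lie in $I^+(w)$ or both lie in $I^-(w)$, then:

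- **(C0)** $\sigma([s,t])$ lies in that same set;
- **(C1)** $r=|w\sigma(\cdot)|$ satisfies $(\operatorname{md}r)''\le-e\operatorname{cs}r$ on $(s,t)$;
- **(C2)** $\displaystyle\angle_w(\sigma(s),\sigma(t))\le\int_s^t\frac{\sqrt{e+r'^2}}{\operatorname{sn}r}$.

Condition (C1) makes $r$ locally semiconcave, and it can be rewritten as
$$r''\le-(e+r'^2)\operatorname{ct}r.\tag{2}$$
A geodesic of $\mathbb L^n(K)$ with $\langle\sigma',\sigma'\rangle=e$ satisfies (C1) with equality.

### 1.3 Results

Let $X_1,X_2$ be Lorentzian pre-length spaces. Identify a closed subset of $X_1$ with a closed subset of $X_2$ by a locally bi-Lipschitz homeomorphism that preserves $\tau$ and $\le$ in both directions. Write $A=X_1\cap X_2$. We always assume that $A$ is **non-isolating**: every $a\in A$ lies in the closures of both $A\cap I^+(a)$ and $A\cap I^-(a)$.

By [BR, §3.3], the amalgam $X=X_1\cup_AX_2$ is a Lorentzian pre-length space, and $\tau$ and $\le$ are unchanged on each piece. For $x,z$ in different pieces, $x\le z$ means that $x\le a\le z$ for some $a\in A$, and
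$$\tau(x,z)=\sup\{\tau(x,a)+\tau(a,z):a\in A,\ x\le a\le z\}.\tag{3}$$
We call a maximiser in (3) a *crossing point*. The two background metrics are locally comparable on $A$. Hence the inclusions $X_i\to X$ are locally bi-Lipschitz and $X$ has the quotient topology.

Call $A$ *timelike convex* if any $p\ll q$ in $A$ are joined by a geodesic in $A$. For the global statements we assume:

**(H)** $X_1,X_2$ are $K$-domains, and $\tau<D_K$ on $X$. If $x_n\le a_n\le z_n$ with $a_n\in A$, and $(x_n)$ and $(z_n)$ converge, then $(a_n)$ has a convergent subsequence.

**Theorem A.** *Assume (H). Then $X$ is a $K$-domain if and only if $A$ is timelike convex and the following holds. Let $x\ll z$ lie outside $A$ in different pieces, let $p$ be a crossing point, and let $q\in A\cap I(x,z)$ be neither equal nor timelike related to $p$. Then*
$$\angle_x(p,q)\le\tilde\angle_x(q,z),\qquad \angle_z(p,q)\le\tilde\angle_z(x,q).\tag{$*$}$$

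The angles on the left are measured in the pieces. They are defined because $x\ll p\ll z$ by Lemma 4.

**Theorem B.**

1. *Assume (H). Suppose that $A$ is timelike convex, and that any two distinct points of $A$ that are not timelike related are joined in $A$ by a curve that is a chord of both pieces, with the same energy. Then $X$ is a $K$-domain.*
2. *Let $X_1,X_2$ be $K$-spaces and let $A$ be locally compact. Suppose that every $a\in A$ has open causally convex neighbourhoods $V_i\subset X_i$ that are $K$-domains and have the following property. Any two distinct points of $A$ sufficiently near $a$ are joined in $A$ by a geodesic if they are timelike related, and otherwise by a chord of both $V_1$ and $V_2$, with the same energy. Then $X$ is a $K$-space.*

As in [BR], a subset $A$ of a smooth spacetime is *locally convex* if each of its points has a convex normal neighbourhood $N$ such that $A\cap N$ contains the geodesic of $N$ between any two of its points.

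**Theorem C.** *Let $T$ be a finite tree. For each vertex $v$, let $M_v$ be a smooth strongly causal spacetime with sectional curvature $\ge K$ on timelike planes. For each edge $vv'$, identify closed, locally convex, non-isolating subsets of $M_v$ and $M_{v'}$ by a homeomorphism that preserves $\tau$ and $\le$ in both directions. Then the identifications are locally bi-Lipschitz, and the glued space $X_T$ is a $K$-space.*

The dimensions may differ, and the gluing loci within one $M_v$ may intersect in any way.

## 2. Comparison from angles at end vertices

Consider timelike segments of lengths $a,b$ in $\mathbb L^2(K)$ that meet at angle $\theta$. If their other endpoints have time separation $c$, the law of cosines reads
$$\begin{aligned}\operatorname{md}c&=\operatorname{md}(a-b)-\operatorname{sn}a\operatorname{sn}b\,(\cosh\theta-1)&&\text{at an end vertex},\\ \operatorname{md}c&=\operatorname{md}(a+b)+\operatorname{sn}a\operatorname{sn}b\,(\cosh\theta-1)&&\text{at a middle vertex}.\end{aligned}\tag{4}$$
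In the first case the endpoints are timelike related exactly when the right side is positive.

Let $\bar\gamma$ be a future-directed side of a model triangle and $\bar w$ the opposite vertex. By (4), there is one solution of
$$f''=1+Kf\tag{5}$$
that equals $\operatorname{md}|\bar w\bar\gamma(s)|$ wherever these points are timelike related. There $f'=\pm\operatorname{sn}|\bar w\bar\gamma|\cosh\theta$, where $\theta$ is the angle at $\bar\gamma(s)$ between $\bar\gamma$ and the segment to $\bar w$. The sign is $+$ when $\bar w$ lies in the past.

We use the standard Sturm comparison. Suppose $f$ is continuous and $f''\le\lambda f+\mu$ on an interval of length $\ell$, with $-\lambda\ell^2<\pi^2$. Then $f$ lies above the solution of the corresponding equation with the same boundary values. It lies below every solution that is tangent to it, from either side, at an interior point. The first property, on all subintervals, characterises the inequality.

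The facts in the next lemma are essentially known; see [BS, BKR, B+].

**Lemma 1.** *In a tame space, angles satisfy the triangle inequality. If $\alpha,\beta$ have finite angle $\theta$ and $w=\beta(\ell)$ with $\ell>0$, then*
$$|\alpha(h)w|\ge\ell-h\cosh\theta+o(h).\tag{6}$$
*In a $K$-domain the following also hold.*

1. *Geodesics are unique.*
2. *The angle at an end vertex is at most the comparison angle. Angles are finite, and equality holds in (6).*
3. *For fixed $w$, the angle $\angle_w(p,q)$ is continuous in $(p,q)$.*
4. *If a geodesic $\gamma$ lies in $I^+(w)$ or in $I^-(w)$, then $f=\operatorname{md}|w\gamma|$ satisfies $f''\le1+Kf$.*

*Proof.* Take $\theta_1>\angle(\alpha,\beta)$ and $\theta_2>\angle(\beta,\gamma)$. Draw three rays in the Minkowski plane at successive angles $\theta_1,\theta_2$. A timelike segment between the outer rays crosses the middle ray. Apply (1) to its two parts and use the reverse triangle inequality. This gives $\angle(\alpha,\gamma)\le\theta_1+\theta_2$.

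For large fixed $t$,
$$|\alpha(h)w|\ge|\alpha(h)\beta(th)|+\ell-th\ge\ell-h\big(t-\sqrt{1+t^2-2t\cosh\theta}\big)+o(h).$$
Letting $t\to\infty$ gives (6).

Now let the space be a $K$-domain, and let $\gamma,\eta$ be geodesics from $x$ to $z$. The triangle $(x,\gamma(t),z)$ with long side $\eta$ has a degenerate comparison triangle. So $\eta(s)\ll\gamma(t)$ for $s<t$. Hence $\eta(t)\le\gamma(t)$, and regularity gives $\eta(t)=\gamma(t)$.

Item 4 and the first claim of item 2 follow directly from triangle comparison. With $o=\alpha(0)$ we get $\theta\le\tilde\angle_o(\alpha(h),w)<\infty$ for small $h$. By (4), this gives the reverse inequality in (6).

Finally, let $q_n\to q$ and let $q'$ be an interior point of $[w,q]$. Then $\angle_w(q,q_n)\le\tilde\angle_w(q',q_n)\to0$. Item 3 now follows from the triangle inequality. ∎

Call a triangle *good at* an end vertex if its angle there is at most the comparison angle. Call it *good* if this holds at both end vertices. *Vertex comparison* means triangle comparison for pairs of points one of which is a vertex. Related characterisations of curvature bounds appear in [BKR].

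**Lemma 2.** *Let $Y$ be tame.*

1. *If all triangles with a given middle vertex $q$ are good, then they all satisfy vertex comparison.*
2. *If all triangles are good, then $Y$ is a $K$-domain.*

*Proof.* (1) Let $w$ be a vertex and $\gamma:[0,\ell]\to Y$ the opposite side, directed to the future. By time reversal it suffices to prove
$$\tau(w,\gamma(s))\ge\tau(\bar w,\bar\gamma(s)).\tag{7}$$
This is trivial if $w$ is the last vertex. Otherwise put $s_0=\inf\{s:w\ll\gamma(s)\}$ and $f=\operatorname{md}|w\gamma|$.

For $s\in(s_0,\ell]$, the points $w,\gamma(0),\gamma(s)$ span a triangle with middle vertex $q$ and last vertex $\gamma(s)$. Let $f_s$ solve (5) and agree with $f$ at $0$ and $s$. Goodness at $\gamma(s)$ and (6) give
$$f(s-h)\ge f_s(s-h)+o(h)\qquad(h\downarrow0).$$
We have $f_s=f_\ell+c(s)\operatorname{sn}$, where $c=(f-f_\ell)/\operatorname{sn}$. So the last inequality says that $c(s-h)\ge c(s)+o(h)$.

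A continuous function with this property is non-increasing. Since $c(\ell)=0$, we get $f\ge f_\ell$ on $(s_0,\ell]$. This proves (7) there, and also at $s_0$ by continuity. If $s<s_0$, then
$$\tau(\bar w,\bar\gamma(s))\le\tau(\bar w,\bar\gamma(s_0))\le\tau(w,\gamma(s_0))=0.$$

(2) Let $a,b$ be interior points of two sides that meet at $o$, with $\bar a\ll\bar b$. By time reversal, assume that $o$ is not the last vertex. The side containing $b$ then runs from $o$ to a later vertex $b'$. Part 1 gives $\tau(a,b')\ge\tau(\bar a,\bar b')>0$, so $o,a,b'$ span a triangle.

By (4), its comparison angle at $o$ is at most the original one if $o$ is the first vertex, and at least the original one if $o$ is the middle vertex. In both cases, vertex comparison in the new triangle and (4) give $\tau(a,b)\ge\tau(\bar a,\bar b)$. ∎

The next statement is a form of Alexandrov's lemma; compare [BR, §4].

**Lemma 3.** *In a tame space, let $m$ be an interior point of a future-directed geodesic from $a$ to $b$. Let $w\gg m$ be timelike related to $b$, and let $\beta$ be a geodesic from $m$ to $w$. Suppose that $(a,m,w)$ satisfies vertex comparison and that the triangle spanned by $m,b,w$ is good at $m$, both with side $\beta$. Then*
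$$\tilde\angle_a(m,w)\le\tilde\angle_a(b,w).$$
*If $w\ll b$, then also $\tilde\angle_b(m,w)\le\tilde\angle_b(a,w)$.*

*Proof.* Put $\omega_1=\tilde\angle_m(a,w)$ and $\omega_2=\tilde\angle_m(b,w)$. The hypotheses and (6) give
$$\tau(a,b)\ge\tau(a,\beta(h))+\tau(\beta(h),b)\ge\tau(a,b)+h(\cosh\omega_1-\cosh\omega_2)+o(h).$$
Hence $\omega_1\le\omega_2$.

Let $f$ take the values $\operatorname{md}|aw|$, $\operatorname{md}|mw|$, $\operatorname{md}|bw|$ at the parameters of $a,m,b$, and let it solve (5) in between. Its left and right derivatives at $m$ are $-\operatorname{sn}|mw|\cosh\omega_1$ and $-\operatorname{sn}|mw|\cosh\omega_2$. Thus $f''\le1+Kf$, and $f$ lies above the solution of (5) with the same boundary values. Comparing derivatives at the two endpoints gives the two claims. ∎

## 3. Proof of Theorem A

**Lemma 4.** *Assume (H), and let $A$ be timelike convex. Then $X$ is tame, and a geodesic with both endpoints in one piece stays in that piece. If $x\ll z$ lie outside $A$ in different pieces, then crossing points exist and lie in $I(x,z)$.*

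*Proof.* Let $x_n\to x$ and $z_n\to z$ with $x_n\le z_n$. After passing to a subsequence, each sequence lies in one piece. If the pieces differ, choose almost maximisers $a_n$ in (3), and let $a$ be a subsequential limit given by (H). Then $x\le a\le z$, and along this subsequence
$$\limsup\tau(x_n,z_n)\le\tau(x,a)+\tau(a,z)\le\tau(x,z).$$
So $\le$ is closed and $\tau$ is continuous. Taking constant sequences shows that crossing points exist.

*Claim. If $x\in X_i\setminus A$, $z\in X_j$, $i\ne j$ and $x\ll z$, then every crossing point $p$ satisfies $x\ll p$.*

Suppose that $\tau(x,p)=0$. Then $p\ll z$. Choose $b\in A$ with $p\ll b\ll z$, and let $\gamma:[0,\ell]\to A$ be the geodesic from $p$ to $b$. Regularity of $X_i$ gives $\tau(x,b)>\ell$. By Lemma 1(4),
$$\operatorname{md}\tau(x,\gamma(s))\ge\operatorname{md}s+c\operatorname{sn}s\qquad\text{for some }c>0.$$
So $\tau(x,\gamma(s))\ge c'\sqrt s$ for small $s$, with $c'>0$. By (6), $\tau(\gamma(s),z)\ge\tau(p,z)-O(s)$. This contradicts maximality and proves the claim.

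The claim and its time reverse give the last assertion of the lemma. Concatenating $[x,p]$ and $[p,z]$ shows that geodesics exist in $X$.

For regularity, suppose that $x\le m\ll z$ and $\tau(x,z)=\tau(m,z)$. We must show that $x=m$. Replacing $z$ by a point on a geodesic from $m$ to $z$ preserves the equality. So we may assume that $m,z$ lie in one piece $X_j$. If $x\notin X_j$, choose $a\in A$ with $x\le a\le m$. It is a crossing point for $x,z$ with $\tau(x,a)=0$, contrary to the claim. Hence $x\in X_j$, and $x=m$ by regularity of $X_j$. The other half of regularity is the time reverse.

Finally, suppose a geodesic leaves $X_i$ and returns. It then contains a geodesic of the other piece with endpoints in $A$ and interior outside $A$. This contradicts uniqueness and timelike convexity. ∎

*Proof of Theorem A.* Suppose $X$ is a $K$-domain. For $p\ll q$ in $A$, the geodesics in $X_1$ and $X_2$ coincide by uniqueness, so they lie in $A$. Condition $(*)$ follows from Lemma 1(2).

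Conversely, assume timelike convexity and $(*)$. By Lemmas 2 and 4, it suffices to show that every triangle is good. This is clear when all its vertices lie in one piece.

*Step 1: triangles $(x,q,z)$ with $q\in A$.* We may assume that $x,z$ lie outside $A$ in different pieces. The long side meets $A$ at a crossing point $p$, and goodness is exactly the pair of inequalities $(*)$.

If $p=q$, the angles vanish. If $p\ll q$, the triangles $(x,p,q)$ and $(p,q,z)$ each lie in one piece. Lemma 3 with $(a,m,b,w)=(x,p,z,q)$ gives
$$\angle_x(p,q)\le\tilde\angle_x(p,q)\le\tilde\angle_x(q,z),$$
and likewise at $z$. The case $q\ll p$ is the time reverse. The remaining case is the hypothesis.

So these triangles are good. By Lemma 2(1), they also satisfy vertex comparison.

*Step 2: triangles $(x,y,z)$ with $y\notin A$.* Say $y\in X_2\setminus A$. By time reversal it suffices to prove goodness at $x$.

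(i) Let $x\in X_2$. We may assume that $z\notin X_2$, so the side from $y$ to $z$ meets $A$ at an interior point $q$. The triangle $(x,y,q)$ lies in $X_2$, and $(x,q,z)$ is good by Step 1. Hence the angle at $x$ is at most $\tilde\angle_x(y,q)+\tilde\angle_x(q,z)$.

Place the two comparison triangles on opposite sides of $[\bar x,\bar q]$. Then
$$\tau(\bar y,\bar z)\ge\tau(y,q)+\tau(q,z)=\tau(y,z).$$
By (4), the sum of the two angles is at most $\tilde\angle_x(y,z)$.

(ii) Let $x\notin X_2$. The side from $x$ to $y$ meets $A$ at an interior point $q$. The triangle $(x,q,z)$ is covered by Step 1, and $(q,y,z)$ is good at $q$ by (i). Apply Lemma 3 with $(a,m,b,w)=(x,q,y,z)$. The angle at $x$ is at most $\tilde\angle_x(q,z)\le\tilde\angle_x(y,z)$. ∎

## 4. Proof of Theorem B

The following lemma is the key estimate. It takes the place of cutting a triangle along a spacelike segment.

**Lemma 5.** *Let $e\ge0$ and $Ke<\pi^2$. Let $u,v:[0,1]\to(0,D_K)$ be continuous and satisfy (C1). Suppose that*
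$$u+v\le L:=u(0)+v(0)<D_K.$$
*Let $\vartheta(t)$ be the angle between the sides $u(t)$ and $L$ in the model triangle with sides $u(t),v(t),L$. Then*
$$\int_0^1\frac{\sqrt{e+u'^2}}{\operatorname{sn}u}\le\vartheta(1).$$

*Proof. Step 1: $S=u+v$ is non-increasing.* By (2),
$$S''\le-(\operatorname{ct}u+\operatorname{ct}v)(e+u'^2)+\kappa S',\qquad\kappa=(u'-v')\operatorname{ct}v.\tag{8}$$
Here $\kappa$ is locally bounded, and $\operatorname{ct}u+\operatorname{ct}v=\operatorname{sn}S/(\operatorname{sn}u\operatorname{sn}v)>0$. So $S'\exp(-\int\kappa)$ is non-increasing. It cannot be positive anywhere, since $S$ is maximal at $0$. Thus $S'\le0$.

It follows that $\{S=L\}$ is an interval $[0,t_0]$. On it $\vartheta=0$, and (8) gives $e+u'^2=0$ almost everywhere.

On $(t_0,1)$ the model triangle is non-degenerate, and $\vartheta$ is locally Lipschitz. Realise the triangle as $(\bar x,\bar q(t),\bar z)$ in a totally geodesic timelike plane $P\subset\mathbb L^3(K)$. Keep $\bar x,\bar z$ fixed, and keep $\bar q(t)$ on one side of $[\bar x,\bar z]$.

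Fix $t\in(t_0,1)$ at which $u$ and $v$ are differentiable, and put $\eta=\vartheta'\operatorname{sn}u$. In polar coordinates about $\bar x$,
$$\langle\bar q',\bar q'\rangle=\eta^2-u'^2.$$

*Step 2: $\eta^2-u'^2\ge e$.* Suppose not. Add a non-zero normal vector of $P$ to $\bar q'(t)$ to obtain a vector $\xi$ with $\langle\xi,\xi\rangle=e$. Let $\bar\sigma$ be the model geodesic with $\bar\sigma(t)=\bar q(t)$ and $\bar\sigma'(t)=\xi$. Put
$$\bar u=\tau(\bar x,\bar\sigma),\qquad\bar v=\tau(\bar\sigma,\bar z).$$

These functions have the same values and derivatives at $t$ as $u,v$. They satisfy (C1) with equality while $\bar\sigma$ stays in $I(\bar x,\bar z)$. By Sturm comparison, $\bar u\ge u$ and $\bar v\ge v$ there. Since $u$ and $v$ have positive minima, $\bar\sigma$ cannot leave $I(\bar x,\bar z)$ on $[0,t]$. Therefore
$$\bar u(0)+\bar v(0)\ge L=\tau(\bar x,\bar z),$$
which forces $\bar\sigma(0)\in[\bar x,\bar z]\subset P$.

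Now consider the linear coordinate $y$ normal to $P$ in the standard flat or quadric model. Along $\bar\sigma$ it satisfies $y''=-Key$, with $y(t)=0$ and $y'(t)\ne0$. Since $Ke<\pi^2$, we have $y(0)\ne0$. This is a contradiction.

*Step 3: $\eta\ge0$.* Let $\omega>0$ be the angle at $\bar q(t)$. The first variation formula in the model gives
$$v'=-u'\cosh\omega-\eta\sinh\omega.$$
By Step 2, $|\eta|\ge|u'|$. If $\eta<0$, then
$$S'=u'(1-\cosh\omega)+|\eta|\sinh\omega\ge|\eta|(1-\cosh\omega+\sinh\omega)>0,$$
contrary to Step 1.

Hence $\vartheta'\ge\sqrt{e+u'^2}/\operatorname{sn}u$ almost everywhere on $(t_0,1)$. Since $\vartheta$ is continuous on $[0,1]$, integration proves the lemma. ∎

*Proof of Theorem B.* (1) Let $x,z,p,q$ be as in Theorem A. Let $\sigma\subset A$ be a common chord from $p$ to $q$. Put $u=\tau(x,\sigma)$ and $v=\tau(\sigma,z)$.

By (C0), $\sigma$ lies in $I(x,z)$. Since $p$ is a crossing point, $u+v\le u(0)+v(0)=\tau(x,z)$. Now (C2) and Lemma 5 give
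$$\angle_x(p,q)\le\int_0^1\frac{\sqrt{e+u'^2}}{\operatorname{sn}u}\le\tilde\angle_x(q,z).$$
Exchanging $u$ and $v$ gives the inequality at $z$. So Theorem A applies.

(2) An open causally convex subset of $X_i$ that misses $A$ is open and causally convex in $X$. This handles the points outside $A$.

Let $a\in A$. Choose a compact neighbourhood $W\subset V_1\cap V_2$ of $a$ in $A$ on which the hypothesis holds. Choose small open causally convex neighbourhoods $V_i'\subset V_i$ of $a$ such that $V_i'\cap A\subset W$ and $\tau<D_K/2$ on $V_i'$. By non-isolation there are $b_\pm\in A\cap V_1'\cap V_2'$ with $b_-\ll a\ll b_+$. Put
$$U_i=I_{X_i}(b_-,b_+)\subset V_i',\qquad U=U_1\cup U_2=I_X(b_-,b_+).$$
The set $U$ is an arbitrarily small open causally convex neighbourhood of $a$. By (3), it is the amalgam of the $K$-domains $U_1,U_2$ along $A\cap U$.

We check (H) for $U$. If $x_n\le a_n\le z_n$, with $x_n\to x$ and $z_n\to z$ in $U$, then a subsequence of $(a_n)$ converges in $W$. The limit lies in $J(x,z)\subset U$, because $\le$ is closed on each $V_i$. In particular the supremum (3) is attained whenever $x\le z$, so $\tau<D_K$ on $U$.

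Geodesics between points of $A\cap U$ stay in $U$ by causal convexity. The given chords stay in $U$ by (C0) with $w=b_\pm$. By part 1, $U$ is a $K$-domain. ∎

## 5. Smooth pieces

In §§5–6, a *smooth geodesic* is an affinely parametrised geodesic $\sigma:[0,1]\to M$ of any causal type. Its energy is $e=g(\sigma',\sigma')$.

On a convex normal open set $N$, put $\log_p=\exp_p^{-1}$ and $E(p,q)=g(\log_pq,\log_pq)$. Regard $N$ as a spacetime in its own right. Then $\le$ is closed, and for $p\ll q$ the smooth geodesic is the unique maximiser, with $\tau^2=-E$ [ON, 5.34 and 14.2].

**Proposition 6.** *Suppose that $N$ has sectional curvature $\ge K$ on timelike planes and that $|KE|<\pi^2$. Then $N$ is a $K$-domain. Every smooth geodesic contained in $I^+(w)$ or $I^-(w)$ satisfies (C1) and (C2). The sets $I^\pm(w)$ are geodesically convex. In particular, every non-timelike smooth geodesic is a chord.*

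The first assertion and the Hessian estimate below are known [BKOR]. We first isolate an argument that will be used twice.

**Lemma 7.** *Let $C\subset N$ be open and geodesically convex, with $|KE|<\pi^2$. Let $r:C\to[0,D_K)$ be continuous and monotone along timelike geodesics. Suppose that $\Omega=\{r>0\}$ is connected, and that $r$ satisfies (C1) along all non-timelike smooth geodesics contained in $\Omega$. Then $\Omega$ is geodesically convex.*

*Proof.* Along a non-timelike smooth geodesic in $\Omega$, the function $F=\operatorname{md}r$ satisfies $F''\le-e-KeF\le\pi^2F$. Hence
$$F\ge\min\{F(0),F(1)\}/\cosh(\pi/2).$$
The same bound holds along timelike geodesics, by monotonicity. So the set of pairs whose geodesic lies in $\Omega$ is closed in $\Omega\times\Omega$. It is also open and contains the diagonal, so it is all of $\Omega\times\Omega$. ∎

*Proof of Proposition 6.* The space $N$ is tame. Consider a unit-speed timelike geodesic from $w$, and a normal Jacobi field $J$ along it with $J(0)=0$. The normal bundle is spacelike and $g(J'',J)\ge K|J|^2$. So $|J|''\ge K|J|$, and at distance $r$,
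$$g(J',J)\ge|J|^2\operatorname{ct}r,\qquad|J|\ge|J'(0)|\operatorname{sn}r.\tag{9}$$

For a smooth geodesic $\sigma$ in $I^\pm(w)$, write $\sigma'=r'\partial_r+J$. Then $|J|^2=e+r'^2$ and $r''=-g(J',J)$. So the first inequality in (9) gives (2).

The initial unit vector of $[w,\sigma(t)]$ moves with speed $|J'(0)|$ in the hyperbolic space of unit timelike vectors at $w$. So the second inequality in (9) gives (C2).

Now let $(x,y,z)$ be a triangle. By (C1), $\operatorname{md}\tau(\cdot,z)$ along $[x,y]$ lies above the solution of (5) with the same boundary values. Differentiating at $x$ shows that the triangle is good at $x$. Time reversal gives goodness at $z$. By Lemma 2, $N$ is a $K$-domain.

The sets $I^\pm(w)$ are connected, so they are convex by Lemma 7. ∎

In a strongly causal spacetime $M$, each point of $N$ has small neighbourhoods inside $N$ that are causally convex in $M$. On these, $N$ and $M$ have the same $\tau$ and $\le$. So each $M_v$ in Theorem C is a $K$-space.

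**Lemma 8.** *Let $f:A_1\to A_2$ be a $\tau$-preserving homeomorphism between locally convex non-isolating subsets of strongly causal smooth spacetimes. Then $f$ is locally bi-Lipschitz. Locally, it maps smooth geodesics in $A_1$ to smooth geodesics of the same energy.*

*Proof.* Identify $A_1$ and $A_2$ with a single set $A$. Near a given point, take convex normal neighbourhoods as in the definition of local convexity. Take open causally convex neighbourhoods $V_i$ inside them, and put $W=A\cap V_1\cap V_2$. Timelike geodesics between points of $W$ lie in $W$. They agree in the two spacetimes, since they are determined by $\tau$.

For $p\in W$, let $S_i(p)$ be the span of the vectors $\log^i_pc$ with $c\in W$ and $p\ll c$. It contains a timelike vector, so it is non-degenerate. By (1), the assignment $\log^1_pc\mapsto\log^2_pc$ preserves inner products. It therefore extends to a linear isometry $\Lambda:S_1(p)\to S_2(p)$, and
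$$f=\exp^2_p\circ\Lambda\circ\log^1_p\qquad\text{on }W\cap I^+(p).$$
These relatively open sets cover $W$. Thus $f$ and $f^{-1}$ are locally restrictions of smooth maps. In particular they are locally Lipschitz.

Next we show that $\xi=\log^2_pq$ lies in $S_2(p)$ for every $q\in W$. Take $\nu=\log_p^2c$ as above, and $\delta>0$ so small that $\nu+\delta\xi$ is future timelike. For small $\varepsilon$, the geodesic midpoint $m_\varepsilon$ of $\exp^2_p(\varepsilon\nu)$ and $\exp^2_p(\varepsilon\delta\xi)$ lies in $W$. Moreover
$$2\varepsilon^{-1}\log^2_pm_\varepsilon\to\nu+\delta\xi.$$
So $p\ll m_\varepsilon$ for small $\varepsilon$. Hence $\nu+\delta\xi\in S_2(p)$, and so $\xi\in S_2(p)$.

Let $\sigma\subset W$ be a smooth geodesic of the first spacetime. Then $\zeta=f\circ\sigma$ is smooth. Fix $t$, and put $p=\sigma(t)$ and $B=\nabla_t\zeta'(t)$. Since $B=(\log^2_p\zeta)''(t)$, we have $B\in S_2(p)$.

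For $c\in W$ with $p\ll c$, let $w_s$ be the point at affine parameter $s\in(0,1]$ on $[p,c]$. Near $t$ we have $E_1(w_s,\sigma)=E_2(w_s,\zeta)$, because both sides equal $-\tau^2$. At $p$, the function $\frac12E_i(w_s,\cdot)$ has gradient $-s\log^i_pc$ and Hessian $g_i+O(s^2)$. Differentiating twice gives
$$g_1(\sigma',\sigma')=g_2(\zeta',\zeta')-s\,g_2(\log^2_pc,B)+O(s^2).$$
So the energies agree and $B\perp S_2(p)$. Since $S_2(p)$ is non-degenerate, $B=0$. ∎

Proposition 6, Lemma 8 and Theorem B(2) already prove Theorem C for two pieces.

## 6. Iterated gluing

To iterate, we show that smooth geodesics of a piece remain chords after gluing. First we extend the chord inequalities from nearby base points $w$ to distant ones.

**Lemma 9.** *Let $N$ be as in Proposition 6, and let $U\subset N$ be open and causally convex. Suppose that $U$ is a subspace of a $K$-domain $Z$. Let $w\in Z$. Let $\sigma$ be a smooth geodesic that lies in $I^+(w)$ and in the interior of $U$ relative to $Z$. Then $r=\tau(w,\sigma)$ satisfies (C1) and (C2).*

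*Proof.* Fix $t$. Choose an interior point $w'$ of $[w,\sigma(t)]$ that lies in $U$. Put
$$c=\tau(w,w'),\qquad\rho=\tau(w',\sigma),\qquad\nu=e+\rho'(t)^2.$$
For small $h$, let $q=\sigma(t+h)$, $\phi=\angle_{w'}(\sigma(t),q)$ and $\omega=\tilde\angle_{w'}(w,q)$.

Consider $\operatorname{md}\tau(\cdot,q)$ along $[w,\sigma(t)]$, from $w$ to slightly beyond $w'$. It satisfies the inequality in Lemma 1(4). By Lemma 1(2), its right derivative at $w'$ is $-\operatorname{sn}\rho(t+h)\cosh\phi$. The tangent solution of (5) bounds its value at $w$ from above. By the second formula in (4), this says that $\omega\le\phi$. Proposition 6 then gives
$$\omega\le\frac{\sqrt\nu}{\operatorname{sn}\rho(t)}|h|+o(h).\tag{10}$$

Use (4), (10) and the identity $\operatorname{sn}c/(\operatorname{sn}\rho\operatorname{sn}(c+\rho))=\operatorname{ct}\rho-\operatorname{ct}(c+\rho)$. They give
$$0\le r(t+h)-c-\rho(t+h)\le\tfrac12\big(\operatorname{ct}\rho(t)-\operatorname{ct}r(t)\big)\nu h^2+o(h^2).$$
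So $r'(t)=\rho'(t)$. Since $\rho$ is smooth and satisfies (2),
$$r(t+h)\le r(t)+r'(t)h-\tfrac12\nu h^2\operatorname{ct}r(t)+o(h^2).$$
Thus the upper symmetric second derivative of $\operatorname{md}r$ is everywhere at most $-e\operatorname{cs}r$. This proves (C1). The function $r$ is semiconcave and differentiable, hence $C^1$.

Let $\psi=\tilde\angle_w(w',q)$. The law of sines gives $\sinh\psi=\sinh\omega\,\operatorname{sn}\rho/\operatorname{sn}r$, evaluated at $t+h$. By (10),
$$\angle_w(\sigma(t),\sigma(t+h))\le\psi\le\frac{\sqrt{e+r'(t)^2}}{\operatorname{sn}r(t)}|h|+o(h).$$
By the triangle inequality, this bounds the Dini derivatives of the continuous function $t\mapsto\angle_w(\sigma(s),\sigma(t))$. Integration gives (C2). ∎

*Proof of Theorem C.* By Lemma 8 the identifications are locally bi-Lipschitz. So $X_T$ is an iterated amalgam, and it contains each $M_v$ as a closed subspace. The order of gluing is irrelevant, since the glued structure is defined by chains.

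We prove by induction on the number of vertices that $X_T$ is a $K$-space with the following property.

**(P)** For each $v$ and $a\in M_v$, there is an open causally convex $K$-domain $V\ni a$ in $X_T$ such that all non-timelike smooth geodesics of $M_v$ sufficiently near $a$ are chords of $V$, with their smooth energy.

For one vertex this is Proposition 6. Otherwise fix $v$, write $M=M_v$, and remove an edge at $v$. This gives
$$X_T=X'\cup_AX'',\qquad A\subset M\subset X'.$$
Lemma 8 and property (P) for $X'$ and $X''$ verify the hypothesis of Theorem B(2). So $X_T$ is a $K$-space.

It remains to prove (P) for $M$. At points outside $A$ it is inherited from $X'$. So let $a\in A$.

*Step 1: reduction.* As in the proof of Theorem B(2), take $b_-\ll a\ll b_+$ in $A$, close to $a$. Let $U'\subset X'$, $U''\subset X''$ and $U_0\subset M$ be the corresponding timelike diamonds. Then $V=U'\cup U''$ is a $K$-domain, and $U_0$ is geodesically convex by Proposition 6.

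We show that non-timelike smooth geodesics in $U_0$ are chords of $V$. For $w\in U'$ the conditions hold by induction. So let $w\in U''\setminus A$. By time reversal it suffices to treat $I^+(w)$.

*Step 2: thickening $M$.* On $\hat M=M\times(-\delta,\delta)$ take the metric
$$\hat g=dy^2+k(y)^2g,\qquad k''=-Kk,\quad k(0)=1,\quad k'(0)=0.$$
Put
$$\mathcal R(\xi,\eta)=\langle R(\xi,\eta)\eta,\xi\rangle-K\big(\langle\xi,\xi\rangle\langle\eta,\eta\rangle-\langle\xi,\eta\rangle^2\big).$$
The curvature hypothesis says that $\mathcal R(\xi,\eta)\le0$ whenever $\xi$ is timelike.

The warped product formulas [ON, 7.42] and the identity $k'^2+Kk^2=K$ give $\hat{\mathcal R}(\xi,\eta)=k^2\mathcal R(\xi_0,\eta_0)$. Here the subscript denotes projection to $M$. Timelike vectors project to timelike vectors, so $\hat M$ satisfies the same curvature hypothesis.

The hypersurface $M=\{y=0\}$ is the fixed set of the isometry $y\mapsto-y$. Choose a small convex normal neighbourhood $\hat N$ of $a$ that is invariant under this isometry. Then $\hat N\cap M$ is totally geodesic and convex in $\hat N$.

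Take $b_\pm$ close enough to $a$. By strong causality of $M$, the diamond $\hat U=I_{\hat N}(b_-,b_+)$ then satisfies $\hat U\cap M=U_0$, with the same $\tau$ and $\le$. Define
$$Z=\hat U\cup_{A\cap U_0}U''.$$
Smooth geodesics of $M$ in $A\cap U_0$ provide the required geodesics and common chords. Hypothesis (H) is checked as in the proof of Theorem B(2). So $Z$ is a $K$-domain.

By (3), time separations and geodesics from $w$ to points of $U_0$ are the same in $Z$ and in $V$. Hence so are the angles at $w$. We may therefore work in $Z$.

*Step 3: (C1) and (C2).* Let $\sigma$ be a non-timelike smooth geodesic contained in $\Omega=U_0\cap I^+(w)$. Let $\sigma_n$ be the geodesic of $\hat N$ from $(\sigma(0),1/n)$ to $(\sigma(1),1/n)$.

The curve $\sigma_n$ stays in $\{y>0\}$. Otherwise it would be tangent to $M$ or meet $M$ twice, and in either case it would lie in $M$. Also $\sigma_n\to\sigma$ smoothly, so $\sigma_n\subset\hat U\cap I^+(w)$ for large $n$. The set $\hat U\cap\{y>0\}$ is open in $Z$, so Lemma 9 applies to $\sigma_n$.

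The energies converge, and $r_n=\tau(w,\sigma_n)$ converges uniformly to $r=\tau(w,\sigma)$. Hence (C1) passes to the limit. By semiconcavity, $r_n'\to r'$ almost everywhere and locally boundedly on $(0,1)$. Together with Lemma 1(3), this gives (C2) on compact subintervals of $(0,1)$. Another application of Lemma 1(3) extends (C2) to the endpoints.

*Step 4: (C0).* Each point of $\Omega\setminus A$ is joined within $\Omega$ to a point of $\Omega\cap A$, by the last part of its geodesic from $w$. Any two points of $\Omega\cap A$ are joined in $A$ by a timelike geodesic or by a chord of $U''$. Such a curve stays in $I^+(w)$, in the second case by (C0) in $U''$.

So $\Omega$ is connected. By Step 3 and Lemma 7 it is geodesically convex, which is (C0). This proves (P) and completes the induction. ∎

## 7. Examples

### 7.1 Non-smooth pieces

Let $Y$ be any CAT(0) space. On $\mathbb R\times Y$ put $E=d_Y^2-(\Delta t)^2$. Declare two points causally related when $\Delta t\ge d_Y$, and then set $\tau=\sqrt{-E}$. This space is tame and strongly causal. Curvature bounds for such products were studied in [AGKS].

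Let $p,q$ both lie in $I^+(w)$ or both in $I^-(w)$. Write $t_p$, $d_p$ and $r_p$ for the time difference, the $Y$-distance and the time separation between $w$ and $p$, and similarly for $q$. Let $\varphi$ be the Alexandrov angle between the projected geodesics. Definition (1) and CAT(0) angle comparison give
$$\cosh\angle_w(p,q)=\frac{t_pt_q-d_pd_q\cos\varphi}{r_pr_q}\le\frac{r_p^2+r_q^2+E(p,q)}{2r_pr_q}.\tag{11}$$
So all triangles are good, and $\mathbb R\times Y$ is a $0$-domain.

Let $\sigma$ have an affine time coordinate and project to a constant-speed geodesic of $Y$. Suppose that $e=E(\sigma(0),\sigma(1))\ge0$. Convexity of distance functions in $Y$ gives (C0), and the CAT(0) inequality gives (C1). By (11),
$$\angle_w(p,q)^2\le\frac{(r_p-r_q)^2+E(p,q)}{r_pr_q}.$$
Subdividing $\sigma$ and using the triangle inequality gives (C2). Thus $\sigma$ is a chord.

For instance, let $Y_1,Y_2$ contain $n$-dimensional flats $F_1,F_2$. Take any closed convex non-isolating subset of $\mathbb R\times F_1=\mathbb R^{1,n}$. Map it into $\mathbb R\times F_2$ by any Poincaré transformation that preserves time orientation. By Theorem B, the resulting amalgam of $\mathbb R\times Y_1$ and $\mathbb R\times Y_2$ has timelike curvature bounded above by $0$. Neither piece has to be a manifold, or even locally compact.

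### 7.2 Timelike convexity is not enough

Let $A=\{a\in\mathbb R^{1,2}:\langle a,a\rangle\ge1\}$. This set is closed and non-isolating. It is timelike convex, because $\langle a,a\rangle$ is concave along timelike lines.

**Proposition 10.** *The double of $\mathbb R^{1,2}$ along $A$ does not have timelike curvature bounded above by any $K$.*

*Proof.* For small $s>0$, take $x=(-\sqrt2s,1-s,0)$ in the first copy and $z=(\sqrt2s,1-s,0)$ in the second. The spatial part of any $a\in A$ has distance $\delta\ge s$ from $(1-s,0)$. If $x\le a\le z$, then
$$\tau(x,a)+\tau(a,z)\le2\sqrt{2s^2-\delta^2}\le2s.$$
So $p=(0,1,0)$ is a crossing point, and $\tau(x,z)=2s$.

For $q=(0,\cos\phi,\sin\phi)\in A$ we have
$$\tau(x,q)^2=\tau(q,z)^2=s^2-2(1-s)(1-\cos\phi).$$
As $\phi\to0$, a direct computation and (4) give
$$\angle_x(p,q)^2\sim\frac{\phi^2}{s^2},\qquad\tilde\angle_x(q,z)^2\sim\frac{2(1-s)}{s\operatorname{sn}(2s)}\,\phi^2.$$
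The ratio of the second quantity to the first tends to
$$\frac{2s(1-s)}{\operatorname{sn}(2s)}=1-s+O(s^2).$$
For any fixed $K$ this is less than $1$ when $s$ is small. So every neighbourhood of $p$ contains a triangle whose angle at $x$ exceeds the comparison angle. Such a triangle violates triangle comparison. ∎

## References

- **[AB]** S. B. Alexander, R. L. Bishop, *Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds*, Comm. Anal. Geom. 16 (2008), 251–282.
- **[AGKS]** S. B. Alexander, M. Graf, M. Kunzinger, C. Sämann, *Generalized cones as Lorentzian length spaces: causality, curvature, and singularity theorems*, arXiv:1909.09575.
- **[B+]** J. Barton, T. Beran, M. Che, S. Gieger, J. Röhrig, F. Rott, *A splitting theorem for non-positively curved Lorentzian spaces*, arXiv:2601.14058.
- **[BGG]** S. Burgos, L. García-Heveling, M. Graf, *On the affine parametrization of null geodesics in low regularity*, arXiv:2608.24609.
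- **[BKOR]** T. Beran, M. Kunzinger, A. Ohanyan, F. Rott, *The equivalence of smooth and synthetic notions of timelike sectional curvature bounds*, arXiv:2403.18077.
- **[BKR]** T. Beran, M. Kunzinger, F. Rott, *On curvature bounds in Lorentzian length spaces*, J. London Math. Soc. (2024), arXiv:2309.12062.
- **[BMS]** W. Barrera, L. Montes de Oca, D. A. Solis, *Comparison theorems for Lorentzian length spaces with lower timelike curvature bounds*, arXiv:2204.09612.
- **[BR]** T. Beran, F. Rott, *Gluing constructions for Lorentzian length spaces*, arXiv:2201.09695.
- **[BS]** T. Beran, C. Sämann, *Hyperbolic angles in Lorentzian length spaces and timelike curvature bounds*, arXiv:2204.09491.
- **[KS]** M. Kunzinger, C. Sämann, *Lorentzian length spaces*, Ann. Global Anal. Geom. 54 (2018), 399–447.
- **[ON]** B. O'Neill, *Semi-Riemannian Geometry with Applications to Relativity*, Academic Press, 1983.
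- **[PP]** G. Perelman, A. Petrunin, *Quasigeodesics and gradient curves in Alexandrov spaces*, preprint.
- **[R]** F. Rott, *Gluing of Lorentzian length spaces and the causal ladder*, arXiv:2209.06894.
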